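\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tr}{\operatorname{Tr}}

\title{Deterministic Linear Programming in Matrix Multiplication Time\\
for Tall Dense Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

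\begin{document}
\maketitle

\begin{abstract}
A linear program is tall if it has many more constraints than variables.
Consider one with $n$ constraints and $d$ variables, let $0<\eps\le1/2$,
and suppose its entries and some optimal solution are polynomially
bounded. For every fixed $0<\delta\le1/2$, we solve it deterministically
to accuracy $\eps$ in
\[
 \Ot\!\left(\bigl(nd^{1+\delta}+d^{3+1/(2\delta)}\bigr)\log(1/\eps)\right)
\]
time. The same algorithm can be run in
\[
 \Ot\!\left(\bigl(nd^{\omega-1}+d^{\omega+1}\bigr)d^{o(1)}\log(1/\eps)\right)
\]
time. Up to the factor $d^\delta$ and the additive polynomial in $d$, this
matches the randomized algorithm of van den Brand, Lee, Sidford, and Song.
The earlier deterministic methods known to us take at least $nd^{3/2}$ time.

The algorithm alternates between two subroutines. The first takes
$\Ot(d)$ directions in which the optimum has a representation of small
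$\ell_1$ norm, multiplies the constraint matrix by them once, and reduces
the duality gap with $\Ot(d)$ single-column updates. It is an accelerated
coordinate method whose momentum is updated by thresholds and whose
gradient is maintained exactly through a lazily changing quadratic model.
The second constructs the directions for the next phase, selecting
$\Ot(d)$ constraints with a pessimistic estimator.
\end{abstract}

\section{Introduction}

A linear program optimizes a linear function over a polyhedron. Given
$A\in\R^{n\times d}$, $b\in\R^n$, and $c\in\R^d$ with $n\ge d$, the primal
and dual programs are
\begin{equation}
\label{eq:lp}
    \min\{c^\top x: Ax\ge b\}
    \qquad\text{and}\qquad
    \max\{b^\top y: A^\top y=c,\ y\ge0\}.
\end{equation}
We are interested in algorithms whose running time is logarithmic in the
inverse accuracy, and we suppress this logarithm while discussing earlier
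work. The tall case $n\gg d$ includes $\ell_\infty$ regression on many
observations and zero-sum games in which one player has few strategies.

Karmarkar~\cite{Kar84} gave the first polynomial-time interior point
method, and Renegar~\cite{Ren88} reduced the number of iterations to
$\Ot(\sqrt n)$. Lee and Sidford~\cite{LS19} showed that $\Ot(\sqrt d)$
iterations suffice, each solving a few weighted least-squares problems.

Later randomized algorithms avoid paying for a full solve in every
iteration. For $n=\Theta(d)$, Cohen, Lee, and Song~\cite{CLS21} matched
the then-current matrix multiplication time, and Jiang, Kyng, and
Z\"ocklein~\cite{JKZ26} recently obtained $n^{\omega+o(1)}$ expected time
for every value of $\omega$. For tall programs, van den Brand, Lee,
Sidford, and Song~\cite{BLSS20} obtained $\Ot(nd+d^3)$ time, later
improved to $\Ot(nd+d^{2.5})$~\cite{BLL21}. The tall algorithms do not
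even read $A$ in most iterations. They use random sketches to locate the
few slacks and leverage scores that have changed.

Van den Brand~\cite{vdB20} asked whether deterministic algorithms can
close the gap to the randomized bounds, and answered the question for
$n=\Theta(d)$ by derandomizing~\cite{CLS21}. The tall case has remained
open. Vaidya's cutting plane method~\cite{Vai96} takes
$\Ot(nd^2+d^{\omega+1})$ time. Replacing the sketches of~\cite{LS19} by
exact computations leaves $\Ot(\sqrt d)$ iterations that each read all of
$A$, and so gives $nd^{3/2}$ at best. The exact deterministic algorithms
of~\cite{Cha18} and~\cite{LTF26} are exponential in $d$ and of degree
$50$ in $n$, respectively. We know of no deterministic bound below
$nd^{3/2}$ for dense programs.

\paragraph{Our result.}
Let $M(h)$ be the time to multiply matrices whose three dimensions are
$h$, $d$, and $d$. For every block size $h\ge d$, we deterministically
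solve either program in \eqref{eq:lp} to accuracy $\eps$ in
\[
    \Ot\!\left(\left(\frac nh+d\right)M(h)\log\frac W\eps\right)
\]
time, where $W$ bounds the entries and the norm of an optimal solution
(Theorem~\ref{thm:main}). The term $(n/h)M(h)$ is the cost of forming
$A^\top A$ in blocks of $h$ rows. Thus a tall linear program costs about
as much as solving a least-squares problem through its normal equations.
With the rectangular multiplication bounds of Uzna\'nski~\cite{Uzn26},
the time per bit of accuracy is
\[
    \Ot\!\left(nd^{1+\frac1{4k}+o(1)}\right)
    \qquad\text{whenever } n\ge d^{k+1}\text{ for a fixed }k\ge1.
\]
For example, it is $nd^{5/4+o(1)}$ when $n=d^2$. The exponent of $d$
tends to the optimal value $1$ as the program becomes taller. We do not
obtain $\Ot(nd+d^{O(1)})$, a bound that to our knowledge is open for
deterministic least squares as well. As in~\cite{vdB20,BLSS20}, we count
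real arithmetic operations and make no claim about bit complexity.

\paragraph{Moving along few columns.}
We never try to guess which slacks have changed. Instead we take only
steps whose effect on all $n$ slacks can be computed exactly in $O(n)$
time. At the start of a phase we have a feasible point $x$ and a matrix
$F$ with $\Ot(d)$ columns, which together with a dual certificate we call
a frame. It has two properties. Every row of
\[
    B:=\operatorname{diag}(Ax-b)^{-1}AF
\]
has Euclidean norm at most one, and the optimum is $x+Fz$ for some $z$
with $\norm z_1=\Ot(d)$. We compute $B$ by one matrix product. Changing a
coordinate of $z$ then changes the slacks by a multiple of one column of
$B$, so we can afford $\Ot(d)$ such changes.

The closest earlier algorithm in structure is that of~\cite{JKZ26}. It
also computes one dense matrix per constant-factor reduction of the gap,
and then runs a coordinate method inside an $\ell_1$ ball. Its coordinate
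method is randomized and works with an $n\times n$ projection. The
$\ell_1$ bound itself is a form of a classical stability property of the
central path~\cite{VY96}.

\paragraph{Derandomizing the momentum.}
We minimize a barrier function of $z$. The row norms of $B$ imply that
its local coordinate smoothness constants $L_j$ sum to $\Ot(d)$, although
one of them may be that large. Likewise, one coordinate of the solution
may carry all of its $\ell_1$ mass. Plain coordinate descent can pay for
the product of these two quantities, while acceleration pays for its
square root~\cite{Nes12,NS17}. Sidford and Tian~\cite{ST18} used local
coordinate smoothness in this way for $\ell_\infty$ regression.

Accelerated coordinate methods sample the coordinate in which they update
their momentum $v$, and the analyzed greedy variants~\cite{LFM18,LRK18}
keep this random step. We accumulate the exact gradient in a vector
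$\theta$, use the mirror map $v_j=\sinh\theta_j$ of~\cite{GHS20}, and
refresh $v_j$ only after $\theta_j$ has moved by about
$(1+|v_j|)^{-1/2}$. Each refresh costs a small constant in the potential.
Greedy steps keep the $j$th partial derivative below $\sqrt{L_j}$, so
refreshes occur at rate
\[
    \sum_j\sqrt{L_j(1+|v_j|)}
    \le
    \Bigl(\sum_jL_j\Bigr)^{1/2}\Bigl(\sum_j(1+|v_j|)\Bigr)^{1/2}
    =\Ot(d).
\]

\paragraph{Maintaining the gradient.}
This method needs the whole gradient at every step, and computing it
directly takes $nd$ time. We replace the barrier of each constraint by a
quadratic upper bound anchored at a recent value of its slack. The
gradient of the resulting model is an affine function with $\Ot(d^2)$
coefficients. When a slack leaves the neighborhood of its anchor, we move
the anchor, much as in the lazy updates of~\cite{Kar84}. The quadratic is
deliberately too steep, so moving an anchor lowers the potential by
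$\widetilde\Omega(d/n)$. Hence anchors move $\Ot(n)$ times in total, and
we process the moves in batches by matrix multiplication.

\paragraph{Rebuilding the frame.}
After the gap shrinks we need a new frame. Centering with uniform weights
on a set of constraints yields an ellipsoid that respects half of them,
by the averaging argument behind uniform row sampling~\cite{CLM15}. After
$O(\log n)$ such calls we have an ellipsoid that respects all
constraints, described by a dense dual solution. It remains to concentrate
part of that solution on $\Ot(d)$ constraints without losing exact
feasibility. We select them by conditional expectation with a matrix-valued
pessimistic estimator, following Wigderson and Xiao~\cite{WX08}. As in
the graph sparsifier of Li and Vaughn~\cite{LV26}, the scores of all
candidate groups are inner products with one common matrix. We use this
to search a tree of precomputed Gram matrices.

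\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the parameters and defines frames.
Section~\ref{sec:select} gives the row selection procedure, and
Section~\ref{sec:center} gives the coordinate method.
Section~\ref{sec:reframe} combines them to halve the gap while restoring
the frame. Section~\ref{sec:main} constructs an initial frame and proves
the main theorem.

\section{Preliminaries}
\label{sec:prelim}

We use the real RAM, with unit cost for arithmetic, comparisons, square
roots, and exponentials. We assume $n\ge\max\{d,2\}$, and $\Ot$ hides
factors $\log^{O(1)}n$. Inequalities between vectors are coordinatewise,
$e_i$ is a standard basis vector, and $\norm\cdot$ is the Euclidean or
operator norm. For $N\succeq0$ and $t>0$, we have $aa^\top\preceq tN$ if
and only if $a$ lies in the range of $N$ and $a^\top N^\dagger a\le t$.

Let $a_i^\top$ be the $i$th row of $A$, and let $s(x):=Ax-b$. A point $x$
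is strictly feasible if $s(x)>0$. For feasible $x$ and $y$ in
\eqref{eq:lp}, put
\[
    \gap(x,y):=c^\top x-b^\top y=y^\top s(x).
\]
When both programs are feasible, $x^\star$ denotes a fixed primal optimum.
It appears only in the analysis.

Fix an integer $h\ge d$. Let $M(h)\ge hd$ bound the time to multiply an
$h\times d$ matrix by a $d\times d$ matrix, and a $d\times h$ matrix by an
$h\times d$ matrix. Splitting into blocks, a product with one dimension
$k$ and two dimensions $\Ot(d)$ takes $\Ot((k/h+1)M(h))$ time. Put
\[
    \cT:=\left(\frac nh+d\right)M(h)\ge nd+d^3.
\]
In particular, a Cholesky factorization or a pseudoinverse of order $d$
takes $O(\cT)$ time.

We write $\omega(1,k,1)$ for the exponent of multiplying a $d\times d^k$
matrix by a $d^k\times d$ matrix. It is invariant under permuting the
three dimensions, and $\omega=\omega(1,1,1)$. We use the following bound
only to evaluate $M(h)$. It extends the bound $\omega\le9/4$
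of~\cite{OAI26}; see also~\cite{ABZ26}.

\begin{theorem}[Rectangular multiplication, {\cite[Corollary~1.2]{Uzn26}}]
\label{thm:rect}
For every $k\ge1$, we have $\omega(1,k,1)\le k+1+1/(4k)$.
\end{theorem}

All parameters are determined by $\lambda:=\lceil C\ln n\rceil$. The
absolute constant $C$ is large enough that
$\lambda\ge\max\{10,1+\log_2n\}$, and that $2^\lambda$ exceeds each of the
finitely many fixed polynomials in $n$ and $\lambda$ with which it is
compared below. Set
\begin{equation}
\label{eq:params}
    \rho:=160\lambda,\qquad
    R:=3456\,d\lambda^3,\qquad
    m:=64\lambda^3R,\qquad
    D:=1920\lambda m.
\end{equation}
Thus $\rho=O(\log n)$, while $R$, $m$, and $D$ are $\Ot(d)$.

\begin{definition}[Frame]
A frame of scale $\mu>0$ consists of a strictly feasible $x$, a dual
feasible $y$, a matrix $F\in\R^{d\times m}$, and a nonnegative matrix
$S\in\R^{m\times n}$ with at most one nonzero entry per row, such that
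\begin{enumerate}[label=(F\arabic*)]
\item $FSA=I$;
\item $\norm{F^\top a_i}\le s_i(x)$ for every $i\in[n]$;
\item $y\ge\mu S^\top\1$ and $\gap(x,y)\le D\mu$.
\end{enumerate}
\end{definition}

\begin{lemma}[Short representation of the optimum]
\label{lem:short}
In a frame of scale $\mu$, we have $c^\top(x-x^\star)\le D\mu$ and
$y^\top s(x^\star)\le D\mu$. Moreover, $x^\star-x=F\zeta$ for some $\zeta$
with $\norm\zeta_1\le2D$.
\end{lemma}

\begin{proof}
The first two quantities are nonnegative and sum to $\gap(x,y)$. Let
$\zeta:=SA(x^\star-x)=S(s(x^\star)-s(x))$. Then $F\zeta=x^\star-x$ by (F1),
and (F3) gives
$\norm\zeta_1\le\1^\top S(s(x^\star)+s(x))
\le y^\top(s(x^\star)+s(x))/\mu\le2D$.
\end{proof}

\section{Deterministic Row Selection}
\label{sec:select}

The goal of this section is to replace an isotropic distribution on
bounded vectors by $m$ of its members. The selected vectors must span the
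space stably. They must also receive a fixed share of the weight in some
nonnegative combination that has exactly the original mean. We first
obtain stable spanning from a product of Kaczmarz steps, then select one
sequence by conditional expectation, and finally combine $\lambda$
sequences to match the mean.

Throughout the section, $J$ is a set of at most $2n$ indices. Each $j\in J$
has a vector $v_j\in\R^d$, a probability $p_j>0$, and a cost $\beta_j>0$,
where
\begin{equation}
\label{eq:isotropic}
    \sum_jp_j=1,\qquad
    \sum_jp_jv_jv_j^\top=I,\qquad
    \norm{v_j}^2\le R.
\end{equation}
Write $\bar v:=\sum_jp_jv_j$, $\bar\beta:=\sum_jp_j\beta_j$, and
$R':=64\lambda^2R$, so that $m=\lambda R'$. For a sequence
$j_1,\ldots,j_m$, define
\[
    P_0:=I,\qquad
    P_t:=\left(I-\frac{v_{j_t}v_{j_t}^\top}{R'}\right)P_{t-1}.
\]
If $\norm{P_m}\le1/2$, its \emph{dual vectors} are
$f_t:=(I-P_m^\top)^{-1}P_{t-1}^\top v_{j_t}/R'$.

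\begin{lemma}[Kaczmarz products]
\label{lem:kaczmarz}
Every sequence satisfies
\begin{equation}
\label{eq:kaczmarz}
    P_t^\top P_t\preceq P_{t-1}^\top P_{t-1}
    -\frac1{R'}P_{t-1}^\top v_{j_t}v_{j_t}^\top P_{t-1}.
\end{equation}
If $\norm{P_m}\le1/2$, then
\[
    \sum_tf_tv_{j_t}^\top=I,\qquad
    \sum_tf_tf_t^\top\preceq\frac4{R'}I,\qquad
    \norm{f_t}\le\frac{2\sqrt R}{R'}.
\]
\end{lemma}

\begin{proof}
If $\norm v^2\le R'$, then $(I-vv^\top/R')^2\preceq I-vv^\top/R'$. This
gives \eqref{eq:kaczmarz} and $\norm{P_t}\le1$. Telescoping the definition
of $P_t$ gives $I-P_m^\top=\sum_tP_{t-1}^\top v_{j_t}v_{j_t}^\top/R'$,
which is the first identity. Telescoping \eqref{eq:kaczmarz} gives
$\sum_tP_{t-1}^\top v_{j_t}v_{j_t}^\top P_{t-1}\preceq R'I$. The last two
bounds now follow from $\norm{(I-P_m^\top)^{-1}}\le2$.
\end{proof}

\begin{lemma}[One selection round]
\label{lem:round}
Let $f_1',\ldots,f_m'$ be test vectors of norm at most $2\sqrt R/R'$. In
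$\Ot(\cT)$ time one can find a sequence $j_1,\ldots,j_m$ and its dual
vectors such that
\[
    \norm{P_m}\le\frac12,\qquad
    \sum_t\beta_{j_t}\le2m\bar\beta,\qquad
    \Bigl|f_l'^\top\sum_t(v_{j_t}-\bar v)\Bigr|\le\frac12
    \quad\text{for every }l\in[m].
\]
\end{lemma}

\begin{proof}
Put $X_l(j):=f_l'^\top(v_j-\bar v)$ and
$\xi_{l,t}:=\sum_{k\le t}X_l(j_k)$. After $t$ choices, the estimator is
\[
\begin{aligned}
    \Phi_t:={}&4\left(1-\frac1{R'}\right)^{m-t}\norm{P_t}_F^2
    +e^{-2\lambda}\left(1+\frac1{R'}\right)^{m-t}
       \sum_l\left(e^{4\lambda\xi_{l,t}}+e^{-4\lambda\xi_{l,t}}\right)\\
    &+\frac{\sum_{k\le t}\beta_{j_k}+(m-t)\bar\beta}{2m\bar\beta}.
\end{aligned}
\]
We have $\Phi_0\le(4d+2m)e^{-\lambda}+1/2<1$, and $\Phi_m<1$ implies all
three conclusions. It therefore suffices to make choices that do not
increase the estimator.

\paragraph{The scores.}
Consider a candidate $j$ for step $t$. By \eqref{eq:kaczmarz}, choosing it
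gives
\[
    \norm{P_t}_F^2\le\norm{P_{t-1}}_F^2-\norm{P_{t-1}^\top v_j}^2/R'.
\]
Under $p$, the right-hand side has mean $(1-1/R')\norm{P_{t-1}}_F^2$.
Next, $|X_l(j)|\le4R/R'\le1/(4\lambda)$, so
\[
    e^{\pm4\lambda X_l(j)}\le1\pm4\lambda X_l(j)+16\lambda^2X_l(j)^2.
\]
The mean of $X_l$ is zero, and the mean of $X_l^2$ is at most
$\norm{f_l'}^2\le1/(16\lambda^2R')$. Hence this right-hand side has mean
at most $1+1/R'$. Substituting both bounds into $\Phi_t$ gives an upper
bound on $\Phi_t$, which we call the score of $j$. The mean score is at
most $\Phi_{t-1}$, and we choose any $j$ whose score is at most the mean.

\paragraph{Finding a good candidate.}
The score is a polynomial of degree at most two in $(v_j,\beta_j)$. It
therefore equals $\tr(Y_t\widetilde v_j\widetilde v_j^\top)$, where
$\widetilde v_j:=(v_j,\beta_j,1)$ and $Y_t$ does not depend on $j$.
Forming $Y_t$ takes $O(1)$ products with dimensions $\Ot(d)$.

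Partition $J$ into $O(n/h+1)$ groups of size at most $h$, and build a
balanced binary tree on the groups. At each node store the sum of
$p_j\widetilde v_j\widetilde v_j^\top$ over the indices below it. This
takes $\Ot((n/h+1)M(h))$ time. The conditional mean score at a node is
then available in $O(d^2)$ time. At each step, descend from the root to
the child with the smaller conditional mean. At the leaf, compute all
scores by one matrix product and take the smallest. Each of the $m$ steps
costs $\Ot(M(h))$, and the dual vectors cost a further $\Ot(d^3)$.
\end{proof}

\begin{lemma}[Row selection]
\label{lem:select}
Under \eqref{eq:isotropic}, in $\Ot(\cT)$ time one can find indices
$j_1,\ldots,j_m$, vectors $f_1,\ldots,f_m$, and weights $(q_j)_{j\in J}$
with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\sum_tf_tv_{j_t}^\top=I$ and $\sum_tf_tf_t^\top\preceq I/R$;
\item $q_j\ge|\{t:j_t=j\}|/(3m)$ for every $j\in J$;
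\item $\sum_jq_jv_j=\bar v$ and $\sum_jq_j\beta_j\le4\bar\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:round} in rounds $r=1,\ldots,\lambda$, obtaining
sequences $(j^r_t)_t$ and dual vectors $(f^r_t)_t$. The first round uses
zero test vectors. Every later round uses the dual vectors of the
preceding round, which are short enough by Lemma~\ref{lem:kaczmarz}. We
output the sequence and dual vectors of the last round, so (i) holds.

Let $V_r:=\sum_tv_{j^r_t}$. For $r\ge2$, put
$\xi^r_t:=(f^{r-1}_t)^\top(V_r-m\bar v)\in[-1/2,1/2]$. Since
$\sum_tv_{j^{r-1}_t}(f^{r-1}_t)^\top=I$, we have
\[
    V_r-m\bar v=\sum_t\xi^r_t\,v_{j^{r-1}_t}.
\]
Thus the error of each round can be cancelled using the vectors of the
previous one. Define $\alpha_{\lambda,t}:=1$, and for $r<\lambda$ define
$\alpha_{r,t}:=2^{r-\lambda}(1-2\xi^{r+1}_t)\in[0,2^{r-\lambda+1}]$. Then
\[
    \sum_{r,t}\alpha_{r,t}v_{j^r_t}
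    =\sum_{r=1}^\lambda2^{r-\lambda}V_r
      -\sum_{r=2}^\lambda2^{r-\lambda}(V_r-m\bar v)
    =\zeta+\kappa_0m\bar v,
\]
where $\zeta:=2^{1-\lambda}V_1$ and
$\kappa_0:=\sum_{r=2}^\lambda2^{r-\lambda}\in[1,2]$. The remaining error
satisfies $|v_j^\top\zeta|\le2^{1-\lambda}mR\le m$. Set
\[
    q_j:=\frac1{3m}\Biggl(
       \sum_{(r,t):\,j^r_t=j}\alpha_{r,t}
       +p_j\bigl((3-\kappa_0)m-v_j^\top\zeta\bigr)\Biggr).
\]
The factor multiplying $p_j$ lies in $[0,3m]$, so (ii) holds. By isotropy,
$\sum_jp_j(v_j^\top\zeta)v_j=\zeta$, and hence $\sum_jq_jv_j=\bar v$.
Finally,
\[
    \sum_jq_j\beta_j
    \le\frac1{3m}\left(\sum_{r=1}^\lambda2^{r-\lambda+1}\cdot2m\bar\beta
        +3m\bar\beta\right)
    \le4\bar\beta.\qedhere
\]
\end{proof}

\section{Centering in a Frame}
\label{sec:center}

We next use a frame to compute a primal--dual pair whose gap is smaller
and whose products $y_is_i$ are bounded below by prescribed weights. We
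begin with the quadratic model of a single constraint. We then analyze the
coordinate method by one potential function, which bounds both its error
and its work. The output pair is recovered from time averages.

Fix a frame $(x,y,F,S)$ of scale $\mu$, and weights $w_i\ge1/(2n)$ with
$\sum_iw_i=1$. Define
\[
    B:=\operatorname{diag}(s(x))^{-1}AF,\qquad
    \gamma:=\frac{F^\top c}\mu,\qquad
    x(z):=x+\frac{Fz}\rho,\qquad
    u(z):=\rho\1+Bz.
\]
By (F2), every row $B_i^\top$ of $B$ has norm at most one. The vector
$u(z)$ consists of rescaled slacks, since
$s_i(x(z))=s_i(x)u_i(z)/\rho$. Lemma~\ref{lem:short} supplies $z^\star$
with $x(z^\star)=x^\star$ and $\norm{z^\star}_1\le2\rho D$. Put
$u^\star:=u(z^\star)\ge0$ and
\[
    \Delta(z):=\gamma^\top(z-z^\star)=\frac\rho\mu\,c^\top(x(z)-x^\star).
\]
Then $\Delta(0)\le\rho D$, and $\Delta(z)\ge0$ whenever $u(z)\ge0$.

\subsection{Quadratic Models}

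Our barrier for one constraint is
\[
    \varphi(u):=\frac{u^{-\lambda}}\lambda-\ln u.
\]
The first term keeps every slack bounded away from zero, and the second
keeps the multipliers of large slacks from vanishing. With
$\chi(u):=1+u^{-\lambda}$, we have $\varphi'(u)=-\chi(u)/u$. For an anchor
$\alpha>0$, define
\[
    Q_\alpha(u):=\varphi(\alpha)-\chi(\alpha)\vartheta
       +4\lambda\chi(\alpha)\vartheta^2,
    \qquad
    \vartheta:=\frac{u-\alpha}\alpha.
\]
The \emph{window} of $\alpha$ is the set of $u$ with
$|\vartheta|\le1/(16\lambda)$.

\begin{lemma}[Bounds within a window]
\label{lem:model}
If $u$ lies in the window of $\alpha$, then
\begin{enumerate}[label=(\roman*)]
\item $Q_\alpha(u)\ge\varphi(u)+2\lambda\vartheta^2$;
\item $-Q_\alpha'(u)\ge1/(3u)$;
\item $Q_\alpha(u)-Q_\alpha'(u)(u-2)\le5$;
\item $\chi(\alpha)\le1+2u^{-\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\chi=\chi(\alpha)$. Throughout the window,
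$(u/\alpha)^{-\lambda-2}\le2$, so
\[
    \varphi''(u)=u^{-2}+(\lambda+1)u^{-\lambda-2}\le4\lambda\chi/\alpha^2.
\]
Taylor's theorem gives
$\varphi(u)\le\varphi(\alpha)-\chi\vartheta+2\lambda\chi\vartheta^2$, which
proves (i). Next,
\[
    -Q_\alpha'(u)=\frac\chi\alpha(1-8\lambda\vartheta)
    \in\left[\frac\chi{2\alpha},\frac{3\chi}{2\alpha}\right].
\]
Together with $u\ge15\alpha/16$, this proves (ii). Property (iv) follows
from $(u/\alpha)^\lambda\le2$.

For (iii), note that $Q_\alpha(u)\le\varphi(\alpha)+\chi/\lambda$ and
$u\le17\alpha/16$. If $\alpha\ge1$, then $\chi\le2$ and
$\varphi(\alpha)\le1$, so the left-hand side is at most
$1+2/\lambda+3\cdot17/16\le5$. If $\alpha<1$, then
$-\ln\alpha\le\alpha^{-\lambda}/\lambda$, so
$Q_\alpha(u)\le3\chi/\lambda$. In this case
$-Q_\alpha'(u)(u-2)\le-15\chi/32$, and the sum is negative because
$\lambda\ge10$.
\end{proof}

Given anchors $\alpha_1,\ldots,\alpha_n$, the \emph{model} and its
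multipliers are
\[
    f(z):=\gamma^\top z+D\sum_iw_iQ_{\alpha_i}(u_i(z)),
    \qquad
    \pi_i(z):=-Dw_iQ_{\alpha_i}'(u_i(z)).
\]
The model is a convex quadratic with gradient and Hessian
\[
    g(z)=\gamma-B^\top\pi(z),
    \qquad
    H=8\lambda D\sum_i\frac{w_i\chi(\alpha_i)}{\alpha_i^2}B_iB_i^\top.
\]
Put $L_j:=1+H_{jj}$. All of these always refer to the current anchors.

We compare the iterates with $z^\circ:=(1-2/\rho)z^\star$. It satisfies
$\Delta(z^\circ)=(2/\rho)\Delta(0)\le2D$ and
$u(z^\circ)\ge2\cdot\1+u^\star/2$. If every $u_i(z)$ is in its window,
then $\pi(z)\ge0$, and Lemma~\ref{lem:model}(iii) gives
\begin{equation}
\label{eq:linearization}
\begin{aligned}
    f(z)-\gamma^\top z^\star+g(z)^\top(z^\circ-z)
    &=\Delta(z^\circ)+\sum_i\Bigl(Dw_iQ_{\alpha_i}(u_i(z))
        +\pi_i(z)\bigl(u_i(z)-u_i(z^\circ)\bigr)\Bigr)\\
    &\le7D-\tfrac12\pi(z)^\top u^\star.
\end{aligned}
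\end{equation}

\subsection{The Coordinate Method}

The method has four operations, listed in Algorithm~\ref{alg:center}. A
drift moves toward the momentum $v$ and advances a clock $\tau$. A descent
step changes one coordinate of $z$, a re-anchoring changes one anchor, and
a commit changes one coordinate of $v$. The parameters are
\[
    T:=1+\rho\lambda,\quad
    \Lambda:=5\rho\lambda^2D,\quad
    Z:=400\rho\lambda^4D,\quad
    \kappa:=\frac1{128\lambda},\quad
    \eta:=\frac D{4TZ},\quad
    a_0:=\frac\eta Z.
\]
Note that $\eta\le\kappa$ and $10\Lambda\le Z$.

\begin{algorithm}[ht]
\caption{$\textsc{Center}(x,y,F,S,\mu,w)$}
\label{alg:center}
\begin{algorithmic}[1]
\Require A frame of scale $\mu$, and weights $w_i\ge1/(2n)$ that sum to one
\Ensure A feasible primal--dual pair $(x^+,y^+)$
\State Form $B$ and $\gamma$, and set $\tau\gets1$ and $\alpha\gets\rho\1$
\State Set $z,v,\theta,\widehat\theta,\bar z\in\R^m$ and $\bar\pi\in\R^n$
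to zero
\While{$\tau<T$}
  \If{$|g_j(z)|<\sqrt{L_j}$ for every $j$} \Comment{drift}
    \State Write $z_a:=(\tau z+av)/(\tau+a)$
    \State Find the largest $a\le\min\{a_0,T-\tau\}$ with
    $|g_j(z_a)|\le\sqrt{L_j}$ for every $j$
    \State $z\gets z_a$, and then $\tau\gets\tau+a$ and
    $\theta\gets\theta-a\,g(z)$
    \State $\bar z\gets\bar z+az/(T-1)$ and
    $\bar\pi\gets\bar\pi+a\,\pi(z)/(T-1)$
  \EndIf
  \If{$|g_j(z)|\ge\sqrt{L_j}$ for some $j$} \Comment{descent step}
    \State For one such $j$, set
    $z_j\gets z_j-\kappa\operatorname{sign}(g_j(z))/\sqrt{L_j}$
  \EndIf
  \ForAll{$i$ with $|u_i(z)-\alpha_i|\ge\alpha_i/(32\lambda)$}
  \Comment{re-anchoring}
    \State $\alpha_i\gets u_i(z)$
  \EndFor
  \ForAll{$j$ with
  $|\theta_j-\widehat\theta_j|(\cosh\widehat\theta_j)^{1/2}\ge\eta$}
  \Comment{commit}
    \State $\widehat\theta_j\gets\theta_j$ and
    $v_j\gets\sinh\widehat\theta_j$
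  \EndFor
\EndWhile
\State $\widehat y\gets\mu\operatorname{diag}(s(x))^{-1}\bar\pi$ and
$\bar g\gets-\theta/(T-1)$
\State \Return $x^+=x(\bar z)$ and
$y^+=(1-1/\rho)(\widehat y+\mu S^\top\bar g)+y/\rho$
\end{algorithmic}
\end{algorithm}

For the analysis we keep a counter $G$, initially zero. A drift of length
$a$ that ends at $z$ adds $\frac a2\pi(z)^\top u^\star$ to it. A descent
step adds $\kappa/2$, and re-anchoring constraint $i$ adds
$Dw_i/(512\lambda)$.

\begin{lemma}[Invariants]
\label{lem:invariants}
Initially and after every operation, each $u_i=u_i(z)$ lies in the window
of $\alpha_i$, each $j$ satisfies
$|\theta_j-\widehat\theta_j|(\cosh\widehat\theta_j)^{1/2}\le2\eta$, and
\begin{equation}
\label{eq:master}
    \tau\Delta(z)+\frac{\tau D}\lambda\sum_iw_iu_i^{-\lambda}
    +\frac14\sum_j\cosh\widehat\theta_j+G
    \le3\rho\lambda D+2\tau\lambda D
    \le\Lambda.
\end{equation}
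Moreover, there are at most $TZ/\eta$ commits.
\end{lemma}

\begin{proof}
The last inequality in \eqref{eq:master} holds because
$\tau\le T\le2\rho\lambda$. The invariants hold initially, since
$\Delta(0)\le\rho D$ and $m\le D$. We assume that they have held so far and
consider the next operation. We first derive bounds on the earlier states.
These show that the operation is small, which lets us compare a potential
with its initial value and recover \eqref{eq:master}.

\paragraph{Bounds on the earlier states.}
The slacks have been positive, so all four terms on the left of
\eqref{eq:master} have been nonnegative. Hence
$\norm v_1\le\sum_j\cosh\widehat\theta_j\le4\Lambda$, and there have been
at most $2\Lambda/\kappa$ descent steps. A descent step changes $z$ by at
most $\kappa$ in $\ell_1$ norm, and a drift replaces $z$ by a convex
combination of $z$ and $v$. It follows that $\norm z_1\le6\Lambda$.

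We also have $\sum_iw_iu_i^{-\lambda}\le5\rho\lambda^3$. Thus
$u_i^{-\lambda}\le10n\rho\lambda^3\le2^\lambda$, so $u_i\ge1/2$. Each
anchor is an earlier value of its slack, so $\alpha_i\ge1/2$ too. By
Lemma~\ref{lem:model}(iv) and $\norm{B_i}\le1$,
\[
    \sum_jL_j=m+\tr H\le m+32\lambda D(1+10\rho\lambda^3)\le Z.
\]
Cauchy--Schwarz now gives
\begin{equation}
\label{eq:rate}
    \sum_j\sqrt{L_j\cosh\widehat\theta_j}\le Z.
\end{equation}

\paragraph{Size of the operation.}
A drift changes $z$ by at most $a_0\norm{v-z}_1\le a_0Z\le\kappa$ in
$\ell_1$ norm. Since $|B_{ij}|\le1$, one iteration of the loop changes
$u_i$ by at most $2\kappa\le\alpha_i/(32\lambda)$. At the start of an
iteration, $|u_i-\alpha_i|<\alpha_i/(32\lambda)$. Therefore $u_i$ stays in
its window.

A drift of length $a$ changes $\theta_j$ by at most $a\sqrt{L_j}$. By
\eqref{eq:rate}, it increases the quantities
$|\theta_j-\widehat\theta_j|(\cosh\widehat\theta_j)^{1/2}$ by at most
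$aZ\le\eta$ in total. Each is below $\eta$ at the start of an iteration,
so each stays at most $2\eta$. A commit lowers one of them from at least
$\eta$ to zero, and the drifts have total length at most $T$. Hence there
are at most $TZ/\eta$ commits, including the present operation.

\paragraph{Change in the potential.}
Define
\[
    E:=\tau\bigl(f(z)-\gamma^\top z^\star-7D\bigr)
    +\sum_j\Bigl(\cosh\widehat\theta_j+v_j(\theta_j-\widehat\theta_j)\Bigr)
    -\theta^\top z^\circ.
\]
Initially, $E=\Delta(0)+D\varphi(\rho)-7D+m\le\rho D$.

Consider a drift from $z$ to $z'$, and put $g':=g(z')$. We have
$\tau(z'-z)=a(v-z')$, so convexity gives
$\tau(f(z')-f(z))\le a\,g'^\top(v-z')$. The change in $E$ is therefore at
most
\[
\begin{aligned}
    &a\,g'^\top(v-z')+a\bigl(f(z')-\gamma^\top z^\star-7D\bigr)
      -a\,g'^\top v+a\,g'^\top z^\circ\\
    &\qquad=a\bigl(f(z')-\gamma^\top z^\star+g'^\top(z^\circ-z')-7D\bigr)
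    \le-\frac a2\pi(z')^\top u^\star,
\end{aligned}
\]
where the last step is \eqref{eq:linearization}. A descent step lowers $f$
by at least $\kappa-\kappa^2/2\ge\kappa/2$. Re-anchoring constraint $i$
replaces $Q_{\alpha_i}(u_i)$ by $\varphi(u_i)$. By
Lemma~\ref{lem:model}(i), this lowers $f$ by at least
$Dw_i\cdot2\lambda/(32\lambda)^2=Dw_i/(512\lambda)$. Since $\tau\ge1$,
none of these three operations increases $E+G$.

A commit replaces the tangent line of $\cosh$ at $\widehat\theta_j$ by the
value $\cosh\theta_j$. Because $|\theta_j-\widehat\theta_j|\le1/2$,
Taylor's theorem bounds the increase by
$(\theta_j-\widehat\theta_j)^2\cosh\widehat\theta_j\le4\eta^2$. All
commits together add at most $4\eta TZ=D$. Thus, after the operation,
\begin{equation}
\label{eq:upper}
    E+G\le(\rho+1)D.
\end{equation}

\paragraph{Lower bound on the potential.}
After the operation, $u_i\le\rho+6\Lambda+1$, so $\ln u_i\le\lambda$.
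Lemma~\ref{lem:model}(i) gives
\[
    f(z)-\gamma^\top z^\star-7D
    \ge\Delta(z)+\frac D\lambda\sum_iw_iu_i^{-\lambda}-(\lambda+7)D.
\]
Since $|\theta_j-\widehat\theta_j|\le1/2$, the $j$th summand in $E$ is at
least $\frac12\cosh\widehat\theta_j$. The inequality
$t\zeta\le e^t/8+\zeta\ln(8\zeta)-\zeta$, valid for $t,\zeta\ge0$, gives
\[
    \theta_jz^\circ_j
    \le\bigl(|\widehat\theta_j|+\tfrac12\bigr)|z^\circ_j|
    \le\tfrac14\cosh\widehat\theta_j+\lambda|z^\circ_j|.
\]
Here we used $8|z_j^\circ|\le16\rho D\le e^\lambda$. Substituting these
bounds into \eqref{eq:upper} shows that the left-hand side of
\eqref{eq:master} is at most
\[
    (\rho+1)D+2\rho\lambda D+\tau(\lambda+7)D
    \le3\rho\lambda D+2\tau\lambda D.\qedhere
\]
\end{proof}

\subsection{Running Time and Dual Recovery}

The invariant \eqref{eq:master} limits the number of descent steps and
re-anchorings through $G$. It also limits the objective error and the
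averaged multipliers. Those multipliers are only approximately dual
feasible, and we repair them using the weight that $y$ places on the rows
selected by $S$.

\begin{lemma}[Centering]
\label{lem:center}
Put $\nu:=D\mu/(4\rho)$. Algorithm~\ref{alg:center} runs in $\Ot(\cT)$
time. It returns a strictly feasible $x^+$ and a dual feasible $y^+$ with
\[
    \gap(x^+,y^+)\le64\lambda\nu,
    \qquad
    y_i^+s_i(x^+)\ge w_i\nu\quad\text{for every }i\in[n].
\]
\end{lemma}

\begin{proof}
We bound the work first and then verify the output.

\paragraph{Number of operations.}
If a drift is skipped or is shorter than $\min\{a_0,T-\tau\}$, then some
$|g_j(z)|\ge\sqrt{L_j}$, and a descent step follows in the same iteration.
Since $G\le\Lambda$, there are at most
$2\Lambda/\kappa+T/a_0+1=\Ot(d)$ iterations. There are at most
$TZ/\eta=\Ot(d)$ commits. Each re-anchoring adds at least
$D/(1024\lambda n)$ to $G$, so there are $\Ot(n)$ re-anchorings.

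\paragraph{Implementation.}
Forming $B$ and the initial Hessian takes $\Ot(\cT)$ time. We maintain
$Bz,Bv\in\R^n$, together with $g(0)$ and $H$, so that
$g(z)=g(0)+Hz$. The vector $g(z_a)$ is affine in $a/(\tau+a)$, so the
length of a drift is found in $O(m^2)$ time. A drift replaces $Bz$ by a
combination of $Bz$ and $Bv$. A descent step or a commit adds a multiple
of one column of $B$ to one of these vectors. Each of these operations,
and each scan for re-anchorings, takes $O(n+m^2)$ time. Their total cost is
$\Ot(nd+d^3)$.

If an iteration re-anchors $k$ constraints, we update $g(0)$ in $O(km)$
time and update $H$ by one product with dimensions $m$, $k$, and $m$. This
takes $\Ot((k/h+1)M(h))$ time. There are $\Ot(d)$ iterations and the
values of $k$ sum to $\Ot(n)$, so the total is $\Ot(\cT)$.

\paragraph{Dual feasibility.}
The drift lengths sum to $T-1=\rho\lambda$. Thus $\bar z$, $\bar\pi$, and
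$\bar g$ are the averages of $z$, $\pi(z)$, and $g(z)$ over the endpoints
of the drifts, weighted by length. In particular, $u(\bar z)>0$ and
\[
    \mu\bar g=\mu(\gamma-B^\top\bar\pi)=F^\top(c-A^\top\widehat y).
\]
Transposing (F1) gives $A^\top S^\top F^\top=I$, so
$A^\top(\widehat y+\mu S^\top\bar g)=c$. Hence $A^\top y^+=c$. By
\eqref{eq:master}, $|\theta_j|\le\ln(8\Lambda)+1\le\lambda$, and therefore
$\norm{\bar g}_\infty\le1/\rho$. Now (F3) gives
$|\mu S^\top\bar g|\le y/\rho$ coordinatewise, so
\begin{equation}
\label{eq:sandwich}
    0\le\tfrac34\widehat y\le y^+\le\widehat y+2y/\rho.
\end{equation}

\paragraph{The gap.}
Apply \eqref{eq:master} at the end of each drift. The values $a/\tau$ at
these moments sum to at most $\ln T\le\lambda$, so
\[
    \Delta(\bar z)\le\frac{3\rho\lambda D\ln T}{T-1}+2\lambda D\le5\lambda D.
\]
The drifts contribute $\frac{T-1}2\bar\pi^\top u^\star$ to $G$, so
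$\bar\pi^\top u^\star\le10\lambda D$. Also
$\widehat y^\top s(x^\star)=(\mu/\rho)\bar\pi^\top u^\star$. Using
\eqref{eq:sandwich} and Lemma~\ref{lem:short}, we obtain
\[
    \gap(x^+,y^+)=c^\top(x^+-x^\star)+(y^+)^\top s(x^\star)
    \le\frac\mu\rho(5\lambda+10\lambda+2)D\le64\lambda\nu.
\]

\paragraph{The products.}
Lemma~\ref{lem:model}(ii) gives $\pi_i(z)\ge Dw_i/(3u_i(z))$ at the end of
each drift. Since $1/u$ is convex, $\bar\pi_i\ge Dw_i/(3u_i(\bar z))$.
Hence \eqref{eq:sandwich} gives
\[
    y_i^+s_i(x^+)\ge\frac34\cdot\frac\mu\rho\,\bar\pi_iu_i(\bar z)
    \ge w_i\nu.\qedhere
\]
\end{proof}

\section{Rebuilding the Frame}
\label{sec:reframe}

Centering reduces the gap but does not return a frame. We now obtain one
from $O(\log n)$ calls to Algorithm~\ref{alg:center}, all made from the
same old frame. Each call places weight on the constraints that are not
yet controlled, and brings more than half of them under control. The
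average of the resulting dual solutions then supplies an isotropic
distribution to which Lemma~\ref{lem:select} applies.

That lemma needs bounded vectors, so we rescale the rows first. We use a
truncated form of the iteration of Cohen and Peng~\cite{CP15} for $\ell_1$
Lewis weights.

\begin{lemma}[Row rescaling]
\label{lem:lewis}
Given vectors $(\bar a_i)_{i\in U}$ in $\R^d$ with $1\le|U|\le n$, in
$\Ot(\cT)$ time one can compute numbers $r_i\ge1$ such that
\[
    \frac1{|U|}\sum_{i\in U}r_i\le6
    \qquad\text{and}\qquad
    \bar a_i\bar a_i^\top\preceq4dr_i^2N(r),
    \qquad\text{where}\quad
    N(r):=\frac1{|U|}\sum_{i\in U}\frac{\bar a_i\bar a_i^\top}{r_i}.
\]
\end{lemma}

\begin{proof}
Put $\ell_i(r):=\bar a_i^\top N(r)^\dagger\bar a_i$ and
$\Psi(r)_i:=\max\{1,\sqrt{\ell_i(r)/d}\}$. The range of $N(r)$ is the span
of the $\bar a_i$ for every positive $r$. If $r$ and $r'$ agree within a
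factor $e^t$ in every coordinate, then $N(r)$ and $N(r')$ agree
spectrally within $e^t$. Hence $\Psi(r)$ and $\Psi(r')$ agree within
$e^{t/2}$. Since $1\le\Psi(\1)_i\le\sqrt n$, applying $\Psi$ to $\1$ a
total of $O(\log\lambda)$ times gives $r\ge\1$ with
$r/2\le\Psi(r)\le2r$. Each application takes $\Ot(\cT)$ time.

The upper bound on $\Psi(r)$ gives $\ell_i(r)\le4dr_i^2$. If $r_i>2$, the
lower bound gives $r_i\le4\ell_i(r)/(dr_i)$. The average of
$\ell_i(r)/r_i$ over $U$ is the rank of $N(r)$, which is at most $d$.
Therefore the average of $r_i$ is at most $2+4$.
\end{proof}

\begin{algorithm}[ht]
\caption{$\textsc{HalveScale}(x,y,F,S,\mu)$}
\label{alg:halve}
\begin{algorithmic}[1]
\Require A frame of scale $\mu$
\Ensure A frame of scale $\mu/2$
\State $U_1\gets[n]$ and $\nu\gets D\mu/(4\rho)$
\For{$k=1,2,\ldots$ while $U_k\ne\emptyset$}
  \State $w\gets\1/(2n)+\1_{U_k}/(2|U_k|)$ and
  $(x^k,y^k)\gets\Call{Center}{x,y,F,S,\mu,w}$
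  \State Apply Lemma~\ref{lem:lewis} to $(a_i/s_i(x^k))_{i\in U_k}$,
  obtaining $(r_{ik})_{i\in U_k}$ and $N_k:=N(r)$
  \State $U_{k+1}\gets\{i\in U_k:r_{ik}>12\}$
\EndFor
\State Let $K$ be the number of rounds, and let $(\bar x,\bar y)$ be the
average of the pairs $(x^k,y^k)$
\State $J\gets\{(i,k):i\in U_k\}$ and
$\Omega\gets\sum_{(i,k)\in J}r_{ik}/|U_k|$
\State $N\gets\sum_kN_k/\Omega$, and compute $Y$ with $Y^\top Y=N^{-1}$
\ForAll{$j=(i,k)\in J$}
  \State $o_j\gets e_i/(r_{ik}s_i(x^k))\in\R^n$ and
  $p_j\gets r_{ik}/(\Omega|U_k|)$
  \State $v_j\gets YA^\top o_j$ and $\beta_j\gets o_j^\top s(\bar x)$
\EndFor
\State Apply Lemma~\ref{lem:select}, obtaining $(j_t)$, $(f_t)$, and $(q_j)$
\State Let $F'$ have columns $Y^\top f_t$, and let $S'$ have rows
$o_{j_t}^\top$
\State \Return $x'=\bar x$, \
$y'=\bar y+\frac\nu2\sum_j(q_j-p_j)o_j$, \ $F'$, \ and $S'$
\end{algorithmic}
\end{algorithm}

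\begin{theorem}[Halving the scale]
\label{thm:halve}
Given a frame of scale $\mu$, Algorithm~\ref{alg:halve} deterministically
computes a frame of scale $\mu/2$ in $\Ot(\cT)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lewis} and Markov's inequality, $|U_{k+1}|<|U_k|/2$.
Hence $K\le\lambda$ and $|J|\le2n$. The same lemma gives
$K\le\Omega\le6K$. The running time follows from Lemmas~\ref{lem:select},
\ref{lem:center}, and~\ref{lem:lewis}, since the vectors $v_j$ are formed
by one matrix product. The point $\bar x$ is strictly feasible and $\bar y$
is dual feasible. The gap is linear in the pair, so
$\gap(\bar x,\bar y)\le64\lambda\nu$.

\paragraph{The ellipsoid.}
Every $i\in[n]$ lies in $U_k\setminus U_{k+1}$ for some $k$, and then
$r_{ik}\le12$. We have $N_k\preceq6KN$ and $s_i(x^k)\le Ks_i(\bar x)$.
Lemma~\ref{lem:lewis} therefore gives
\begin{equation}
\label{eq:cover}
    a_ia_i^\top\preceq576\,d\,s_i(x^k)^2N_k
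    \preceq3456\,dK^3s_i(\bar x)^2N
    \preceq R\,s_i(\bar x)^2N.
\end{equation}
The matrix $A$ has full column rank by (F1), so $N$ is positive definite
and $Y$ is well defined.

For $j=(i,k)$ we have $A^\top o_j=a_i/(r_{ik}s_i(x^k))$. It follows that
$\sum_jp_j(A^\top o_j)(A^\top o_j)^\top=N$ and
\[
    (A^\top o_j)(A^\top o_j)^\top\preceq4dN_k\preceq24dKN\preceq RN.
\]
Since $YNY^\top=I$ and $\sum_jp_j=1$, the hypotheses \eqref{eq:isotropic}
hold.

\paragraph{Properties (F1) and (F2).}
By Lemma~\ref{lem:select}(i),
\[
    F'S'A=\sum_tY^\top f_t(Y^{-1}v_{j_t})^\top
    =Y^\top\Bigl(\sum_tf_tv_{j_t}^\top\Bigr)Y^{-\top}=I.
\]
The same property and \eqref{eq:cover} give
\[
    \norm{F'^\top a_i}^2=\sum_t(f_t^\top Ya_i)^2
    \le\frac{a_i^\top N^{-1}a_i}R\le s_i(\bar x)^2.
\]

\paragraph{Property (F3).}
For $i\in U_k$, Lemma~\ref{lem:center} gives
$y_i^k\ge\nu/(2|U_k|s_i(x^k))$. On the other hand,
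$p_jo_j=e_i/(\Omega|U_k|s_i(x^k))$ for $j=(i,k)$. Averaging over $k$ and
using $\Omega\ge K$, we obtain
\begin{equation}
\label{eq:reserve}
    \bar y\ge\frac\nu2\sum_jp_jo_j.
\end{equation}
Together with Lemma~\ref{lem:select}(ii), this gives
\[
    y'\ge\frac\nu2\sum_jq_jo_j\ge\frac\nu{6m}S'^\top\1=\frac\mu2S'^\top\1,
\]
where the equality follows from \eqref{eq:params}. By
Lemma~\ref{lem:select}(iii),
$A^\top(y'-\bar y)=\frac\nu2Y^{-1}\sum_j(q_j-p_j)v_j=0$. Thus $y'$ is dual
feasible. Finally, \eqref{eq:reserve} implies
$\frac\nu2\bar\beta\le\gap(\bar x,\bar y)$, and therefore
\[
    \gap(x',y')=\gap(\bar x,\bar y)+\frac\nu2\sum_j(q_j-p_j)\beta_j
    \le4\gap(\bar x,\bar y)\le256\lambda\nu\le\frac{D\mu}2.\qedhere
\]
\end{proof}

\section{Solving Linear Programs}
\label{sec:main}

Theorem~\ref{thm:halve} can be iterated as soon as one frame is available.
We obtain a first frame by restricting the primal variables to a box and
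penalizing the largest constraint violation. The resulting program is a
game between a box and a simplex, and both programs in \eqref{eq:lp}
reduce to it.

For $R_x,R_y\ge1$, define
\[
    \mathcal P(x):=c^\top x+R_y\max\Bigl\{0,\max_i(b_i-a_i^\top x)\Bigr\},
    \qquad
    \mathcal D(y):=b^\top y-R_x\norm{A^\top y-c}_1.
\]
Call $x$ admissible if $\norm x_\infty\le R_x$, and call $y$ admissible if
$y\ge0$ and $\norm y_1\le R_y$. Every admissible pair satisfies
\begin{equation}
\label{eq:weak}
    \mathcal D(y)\le c^\top x+y^\top(b-Ax)\le\mathcal P(x).
\end{equation}

\begin{lemma}[Box--simplex games]
\label{lem:game}
Suppose the entries of $A$, $b$, and $c$ have absolute value at most
$W\ge1$, and let $0<\eps\le1/2$. One can deterministically compute an
admissible pair with $\mathcal P(x)-\mathcal D(y)\le\eps$ in
$\Ot(\cT\log(WR_xR_y/\eps))$ time.
\end{lemma}

\begin{proof}
Put $\Xi:=2dWR_xR_y$. Divide $x$ by $R_x$ and $y$ by $R_y$, and replace
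$(A,b,c)$ by $(R_xR_yA,R_yb,R_xc)/\Xi$. We may then assume that
$R_x=R_y=1$, $\norm c_1\le1$, and $\norm{a_i}_1+|b_i|\le1$, at the price of
requiring accuracy $\eps/\Xi$. Consider the program
\[
    \min\ c^\top x+\xi
    \quad\text{subject to}\quad
    a_i^\top x+\xi\ge b_i,\quad
    x_j\ge-1,\quad
    -x_j\ge-1,\quad
    \xi\ge0.
\]
It has $d+1$ variables and at most $4n$ constraints. We take the
parameters \eqref{eq:params} for these dimensions, which changes $\cT$ by
a constant factor.

\paragraph{The initial frame.}
Start at $x=0$ and $\xi=3$. Let the first $d+1$ rows of $S$ select the
constraints $x_j\ge-1$ and $\xi\ge0$, let its other rows be zero, and let
$F$ be the identity padded with zero columns. Then (F1) holds. The first
$n$ constraints have norm at most $\sqrt2$ and slack at least $2$. The
others have norm $1$ and slack at least $1$. This gives (F2).

Assign multiplier $1+\max\{c_j,0\}$ to $x_j\ge-1$, multiplier
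$1+\max\{-c_j,0\}$ to $-x_j\ge-1$, multiplier $1$ to $\xi\ge0$, and zero
to the remaining constraints. This solution is dual feasible, and its gap
is $2d+\norm c_1+3\le D$. Thus (F3) holds with $\mu=1$.

\paragraph{The output.}
Apply Theorem~\ref{thm:halve} $\lceil\log_2(D\Xi/\eps)\rceil$ times, so
that the gap is at most $\eps/\Xi$. Let $(x,\xi)$ be the final primal
point. Let $y$ be the multipliers of the first $n$ constraints, and let
$y^{\mathrm{lo}},y^{\mathrm{hi}}$ be those of the two sides of the box.
Dual feasibility gives $\norm y_1\le1$ and
$c-A^\top y=y^{\mathrm{lo}}-y^{\mathrm{hi}}$. The dual objective is
therefore
$b^\top y-\1^\top(y^{\mathrm{lo}}+y^{\mathrm{hi}})\le\mathcal D(y)$, while
the primal objective is at least $\mathcal P(x)$.
\end{proof}

\begin{theorem}[Deterministic linear programming]
\label{thm:main}
Let $A\in\R^{n\times d}$, $b\in\R^n$, and $c\in\R^d$ have entries of
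absolute value at most $W\ge1$, where $n\ge\max\{d,2\}$. Let
$0<\eps\le1/2$, and suppose the programs \eqref{eq:lp} have finite value
$\OPT$. There are deterministic algorithms with the following guarantees.
\begin{enumerate}[label=(\roman*)]
\item If some primal optimum has $\norm{x^\star}_\infty\le W$, the first
returns $x$ with
\[
    c^\top x\le\OPT+\eps
    \qquad\text{and}\qquad
    Ax\ge b-\eps\1.
\]
\item If some dual optimum has $\norm{y^\star}_1\le W$, the second returns
$y\ge0$ with
\[
    b^\top y\ge\OPT-\eps
    \qquad\text{and}\qquad
    \norm{A^\top y-c}_1\le\eps.
\]
\end{enumerate}
For every integer $h\ge d$, both can be implemented in
\begin{equation}
\label{eq:final}
    \Ot\!\left(\left(\frac nh+d\right)M(h)\log\frac W\eps\right)
\end{equation}
time. For every fixed $k\ge1$, this gives
\begin{equation}
\label{eq:final-k}
    \Ot\!\left((n+d^{k+1})\,d^{\,\omega(1,k,1)-k+o(1)}\log\frac W\eps\right)
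    \le
    \Ot\!\left((n+d^{k+1})\,d^{\,1+\frac1{4k}+o(1)}\log\frac W\eps\right).
\end{equation}
In particular, for every fixed $0<\delta\le1/2$, the time is
\begin{equation}
\label{eq:final-delta}
    \Ot\!\left(\bigl(nd^{1+\delta}+d^{3+1/(2\delta)}\bigr)
    \log\frac W\eps\right).
\end{equation}
\end{theorem}

\begin{proof}
For (i), apply Lemma~\ref{lem:game} with $R_x=W$ and
$R_y=(2dW^2+1)/\eps$. By \eqref{eq:weak},
\[
    \mathcal P(x)\le\mathcal D(y)+\eps\le\mathcal P(x^\star)+\eps=\OPT+\eps.
\]
Hence $c^\top x\le\OPT+\eps$. Both $|c^\top x|$ and $|\OPT|$ are at most
$dW^2$, so the largest violation is at most $(2dW^2+\eps)/R_y\le\eps$.

For (ii), take $R_y=W$ and $R_x=(2W^2+1)/\eps$. Then
\[
    \mathcal D(y)\ge\mathcal P(x)-\eps\ge\mathcal D(y^\star)-\eps=\OPT-\eps.
\]
Hence $b^\top y\ge\OPT-\eps$. Both $|b^\top y|$ and $|\OPT|$ are at most
$W^2$, so $\norm{A^\top y-c}_1\le(2W^2+\eps)/R_x\le\eps$.

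In both cases $\log(WR_xR_y/\eps)=O(\log(nW/\eps))$, which proves
\eqref{eq:final}. Taking $h=\lceil d^k\rceil$ and applying
Theorem~\ref{thm:rect} proves \eqref{eq:final-k}. The case $k=1$ is the
bound $(nd^{\omega-1}+d^{\omega+1})d^{o(1)}$ stated in the abstract.
Choosing $k=1/(2\delta)$ gives \eqref{eq:final-delta}.
\end{proof}

\end{document}
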